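\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Periodic Serrin domains]{A short construction of periodic domains for Serrin's overdetermined problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fall, Minlend and Weth that the problem
$$
-\Delta u=1 \quad\text{in $\Omega$},\qquad u=0,\quad \partial_\nu u=\mathrm{const}\quad\text{on $\partial\Omega$}
$$
is solvable in a smooth family of periodic domains bifurcating from a cylinder or slab in $\R^n\times\R^m$, for all $n,m\ge 1$. One explicit substitution describes both the domain and the solution by a single function, and it leads to a perturbed Robin problem on the straight cylinder. One application of Green's identity shows that the implicit function theorem applies.
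\end{abstract}

\maketitle

\section{Introduction and main result}

By a classical theorem of Serrin \cite{Serrin}, see also Weinberger \cite{Wein}, balls are the only bounded $C^2$-domains $\Omega\subset\R^N$ in which one can solve
\begin{equation}\label{eq:serrin}
-\Delta u=1 \quad\text{in $\Omega$},\qquad u=0,\quad \partial_\nu u=\mathrm{const}\quad\text{on $\partial\Omega$},
\end{equation}
where $\nu$ denotes the outer unit normal. Unbounded domains behave differently. For the equation $-\Delta u=\lambda_1u$, Sicbaldi \cite{Sic} and Schlenk and Sicbaldi \cite{ScSi} found periodic perturbations of a cylinder in which both boundary conditions can be met. The first nontrivial examples for \eqref{eq:serrin} itself are due to Fall, Minlend and Weth \cite{FMW}. They have the form
$$
\Omega_\phi:=\{(x,t)\in\R^n\times\R^m \::\: |x|<\phi(t)\},\qquad N=n+m,
$$
with a positive periodic function $\phi$.

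Particular dimensions have since been treated in other settings. Ruiz, Sicbaldi and Wu \cite{RSW} allow general nonlinearities when $m=1$, and Pacella, Ruiz and Sicbaldi \cite{PRS} study the case $n=1$ with $t$ in a bounded domain. In the plane, Cerezo, Fern\'andez and Mira \cite{CFM} describe a global family of periodic bands by elliptic functions, and Hauswirth and Mira \cite{HM} show that it contains all Serrin bands up to similarity.

The purpose of this note is to give a simpler proof of the main result of \cite{FMW}, in all dimensions. It reads as follows.

\begin{Theorem}[{\cite[Theorem 1.1]{FMW}}]\label{teo1}
Let $n,m\ge1$ and $\alpha\in(0,1)$. There are $\lambda_*>0$, depending only on $n$, a number $\varepsilon_0>0$ and a smooth curve
$$
(-\varepsilon_0,\varepsilon_0)\to(0,\infty)\times C^{2,\alpha}(\R^m),\qquad s\mapsto(\lambda_s,\mu_s),
$$
with $\lambda_0=\lambda_*$ and $\mu_0\equiv0$, such that the functions
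$$
\varphi_s(t):=s\Bigl(\sum_{j=1}^m\cos t_j+\mu_s(t)\Bigr),\qquad \phi_s:=\lambda_s+\varphi_s
$$
have the following properties for $|s|<\varepsilon_0$.
\begin{itemize}
\item[(i)] Both $\mu_s$ and $\varphi_s$ are even and $2\pi$-periodic in each $t_j$ and unchanged by permutations of $t_1,\dots,t_m$. Moreover,
$$
\int_{[0,2\pi]^m}\mu_s(t)\cos t_j\,dt=0\qquad\text{for $j=1,\dots,m$.}
$$
\item[(ii)] We have $\phi_s>0$, and some $u\in C^{2,\alpha}(\overline{\Omega_{\phi_s}})$ satisfies
$$
-\Delta u=1\quad\text{in $\Omega_{\phi_s}$},\qquad u=0,\quad\partial_\nu u=-\frac{\lambda_s}{n}\quad\text{on $\partial\Omega_{\phi_s}$.}
$$
\end{itemize}
\end{Theorem}

The proofs in \cite{FMW,RSW,PRS} first solve the Dirichlet problem in every perturbed domain. They then differentiate the Neumann data with respect to the domain and study the resulting nonlocal operator. In \cite{FMW} this involves asymptotics and a monotonicity property of Bessel quotients, an extension to Sobolev spaces, and a $W^{2,p}$-iteration leading back to H\"older spaces.

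None of these steps is needed here. We take a function $w=w(z,t)$, radial in $z$ and defined for $|z|\le1$, and we set
\begin{equation}\label{eq:ansatz}
\phi(t):=w(e_1,t),\qquad u(x,t):=\frac{1}{2n}\Bigl[w\Bigl(\frac{x}{\phi(t)},t\Bigr)^2-|x|^2\Bigr],
\end{equation}
where $e_1$ is the first coordinate vector of $\R^n$. The Dirichlet condition then holds for every $w$, and the straight cylinders correspond to constant $w$. For $w=\lambda+sv$, the two remaining equations can be divided by $s$ in closed form, and at $s=0$ they become
$$
\Delta_zv+\lambda^2\Delta_tv=0\quad\text{for $|z|<1$},\qquad z\cdot\nabla_zv=v\quad\text{for $|z|=1$.}
$$
The analysis of this problem takes one Green identity and the signs of the coefficients of one power series. The only result we quote from elliptic theory is the solvability of the Robin problem in H\"older spaces.

Several ingredients have precedents. The closest one is the elimination of the boundary profile through the trace of a single unknown, used by Fall, Minlend and Weth \cite{FMW2} for the Schiffer problem and by Minlend \cite{Minlend} for sign-changing Dirichlet eigenfunctions. In \cite{Minlend} it leads to a linearization of Robin type, to which the Fredholm alternative is applied. Related reductions occur for water waves \cite{CS,EEW} and for the one-phase problem \cite{Jeong}. Splitting off $-|x|^2/2n$ from $u$ is classical. This splitting, the constancy of the remainder on straight cylinders, and the separated solutions \eqref{eq:eta} below all appear in \cite{FMW}. Division by the amplitude $s$ is the device by which Crandall and Rabinowitz \cite{CR} prove their bifurcation theorem. What we add is the exact substitution \eqref{eq:ansatz}, which lets one read off the linear problem without differentiating with respect to the domain, and the short treatment of that problem.

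In Section~\ref{sec:transf} we derive the equations for $v$. In Section~\ref{sec:lin} we invert their linearization, and Section~\ref{sec:proof} concludes the proof of Theorem~\ref{teo1}.

\section{The transformed problem}\label{sec:transf}

From now on, $B$ is the open unit ball of $\R^n$ and $\Omega:=B\times\R^m$. We call a function of $(z,t)$ \emph{invariant} if it is radial in $z$ (even, if $n=1$), even and $2\pi$-periodic in each $t_j$, and unchanged by permutations of $t_1,\dots,t_m$. Marking the closed subspaces of invariant functions by a subscript, we put
$$
X:=C^{2,\alpha}_{\rm inv}(\overline\Omega),\qquad Y:=C^{0,\alpha}_{\rm inv}(\overline\Omega)\times C^{1,\alpha}_{\rm inv}(\partial\Omega).
$$
For $v\in X$ we write
$$
\bar v(t):=v(e_1,t),\qquad Dv:=z\cdot\nabla_zv.
$$
On $\partial\Omega$, we thus have $v=\bar v$, and $Dv$ is the outer normal derivative of $v$.

Let $\phi\in C^{2,\alpha}(\R^m)$ be positive and periodic. The map $\Psi_\phi(z,t):=(\phi(t)z,t)$ is a $C^{2,\alpha}$-diffeomorphism $\overline\Omega\to\overline{\Omega_\phi}$ with inverse $(x,t)\mapsto(x/\phi(t),t)$. By the chain rule, it transforms $\partial_{x_i}$ into $\phi^{-1}\partial_{z_i}$ and $\partial_{t_j}$ into $\partial_{t_j}-\phi^{-1}(\partial_{t_j}\phi) D$. Hence
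\begin{equation}\label{eq:laplace}
\Delta_\phi f:=\bigl[\Delta(f\circ\Psi_\phi^{-1})\bigr]\circ\Psi_\phi
=\frac{1}{\phi^2}\Delta_zf+\sum_{j=1}^m\Bigl(\partial_{t_j}-\frac{\partial_{t_j}\phi}{\phi}\,D\Bigr)^2f .
\end{equation}
On the open set
$$
\cO:=\{(s,\lambda,v)\in\R\times(0,\infty)\times X\::\:\lambda+s\bar v>0\}
$$
we define $G=(G_1,G_2)$ by
\begin{equation}\label{eq:G}
\begin{aligned}
G_1(s,\lambda,v)&:=\lambda\,\Delta_\phi\Bigl(\lambda v+\frac s2\,v^2\Bigr)&&\quad\text{in $\overline\Omega$},\\
G_2(s,\lambda,v)&:=Dv-v-\frac{\lambda s\,|\nabla\bar v|^2}{q(1+q)}&&\quad\text{on $\partial\Omega$},
\end{aligned}
\end{equation}
where $\phi:=\lambda+s\bar v$ and $q:=\sqrt{1+s^2|\nabla\bar v|^2}=\sqrt{1+|\nabla\phi|^2}$.

\begin{Lemma}\label{lem:smooth}
$G$ is a smooth map $\cO\to Y$, and
\begin{equation}\label{eq:G0}
G(0,\lambda,v)=\bigl(\Delta_zv+\lambda^2\Delta_tv,\;Dv-v\bigr).
\end{equation}
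\end{Lemma}

\begin{proof}
The symmetries defining invariance are Euclidean isometries which commute with $\Psi_\phi$ and $D$, so $G_1$ and $G_2$ are invariant functions. By \eqref{eq:laplace}, $G_1$ contains at most two derivatives of $v$ and $\bar v$, while $G_2$ contains at most one. Both are built from bounded linear maps, products, and the powers $f^{-1}$, $f^{1/2}$ of positive periodic functions. These operations are smooth in the Banach algebras of periodic $C^{k,\alpha}$-functions; for the powers this follows from the binomial series. Finally, $s=0$ gives $\phi\equiv\lambda$, which yields \eqref{eq:G0}.
\end{proof}

\begin{Proposition}\label{prop:transf}
Let $(s,\lambda,v)\in\cO$ with $G(s,\lambda,v)=0$, and let $\phi$ and $u$ be given by \eqref{eq:ansatz} with $w:=\lambda+sv$. Then $u\in C^{2,\alpha}(\overline{\Omega_\phi})$ and
$$
-\Delta u=1\quad\text{in $\Omega_\phi$},\qquad u=0,\quad\partial_\nu u=-\frac\lambda n\quad\text{on $\partial\Omega_\phi$.}
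$$
\end{Proposition}

\begin{proof}
We have $2nu=w^2\circ\Psi_\phi^{-1}-|x|^2\in C^{2,\alpha}(\overline{\Omega_\phi})$. Since $w^2=\lambda^2+2s(\lambda v+\frac s2v^2)$, the equation $G_1=0$ gives $\Delta_\phi(w^2)=0$, and so $-\Delta u=1$. Since $w=\phi$ on $\partial\Omega$, we have $u=0$ on $\partial\Omega_\phi$.

It follows that $\nabla u=(\partial_\nu u)\nu$ on $\partial\Omega_\phi$, where $\nu=q^{-1}(x/|x|,-\nabla\phi)$. At the point $(x,t)=\Psi_\phi(z,t)$ with $|z|=1$, we therefore get
$$
\frac nq\,\partial_\nu u=n\,\frac{x}{|x|}\cdot\nabla_xu=\frac{w\,Dw}{\phi}-\phi=Dw-w=s(Dv-v)-\lambda .
$$
By $G_2=0$, the right hand side equals
$$
\lambda\,\frac{q^2-1}{q(1+q)}-\lambda=-\frac\lambda q .
$$
Thus $\partial_\nu u=-\lambda/n$.
\end{proof}

\section{Invertibility of the linearization}\label{sec:lin}

Consider the entire function
$$
h(\rho):=\sum_{j=0}^\infty a_j\rho^{2j},\qquad a_0:=1,\quad a_j:=\frac{a_{j-1}}{2j(2j+n-2)}>0\quad\text{for $j\ge1$.}
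$$
From $\Delta_z|z|^{2j}=2j(2j+n-2)|z|^{2j-2}$ we see that $\Delta_z[h(\rho|z|)]=\rho^2h(\rho|z|)$. Moreover,
$$
g(\rho):=\rho h'(\rho)-h(\rho)=-1+\sum_{j=1}^\infty(2j-1)a_j\rho^{2j}
$$
increases strictly from $-1$ to $\infty$ on $[0,\infty)$. We let $\lambda_*=\lambda_*(n)>0$ be its only zero there, and we put $P:=\Delta_z+\lambda_*^2\Delta_t$. The smooth functions
\begin{equation}\label{eq:eta}
\eta_k(z,t):=h(\lambda_*|k||z|)\cos(k\cdot t),\qquad k\in\Z^m,
\end{equation}
then satisfy
\begin{equation}\label{eq:eta-eq}
P\eta_k=0\quad\text{in $\Omega$},\qquad D\eta_k-\eta_k=g(\lambda_*|k|)\cos(k\cdot t)\quad\text{on $\partial\Omega$,}
\end{equation}
and $g(\lambda_*|k|)=0$ exactly when $|k|=1$. In particular, by \eqref{eq:G0},
\begin{equation}\label{eq:vstar}
G(0,\lambda_*,v_*)=0\qquad\text{for}\quad v_*(z,t):=\frac{h(\lambda_*|z|)}{h(\lambda_*)}\sum_{j=1}^m\cos t_j .
\end{equation}

For $y\in X$ and $k\in\Z^m$ we set
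$$
\hat y(k):=\int_{[0,2\pi]^m}\bar y(t)\cos(k\cdot t)\,dt,\qquad X_0:=\{y\in X\::\:\hat y(k)=0\text{ whenever }|k|=1\}.
$$
By permutation invariance, $\hat y(k)$ has the same value for all $k$ with $|k|=1$. This value is nonzero for $y=v_*$, so $X=\R v_*\oplus X_0$.

We use the following standard result \cite[Theorem 6.31]{GT}, stated in the special case we need. \emph{Let $U\subset\R^N$ be a smooth bounded domain, let $L=\sum a^{ij}\partial_{ij}+\sum b^i\partial_i$ be strictly elliptic with coefficients in $C^\infty(\overline U)$, and let $\beta$ be a smooth vector field on $\partial U$ with $\beta\cdot\nu>0$. Then $v\mapsto(Lv,\,\beta\cdot\nabla v+v)$ is a bijection from $C^{2,\alpha}(\overline U)$ onto $C^{0,\alpha}(\overline U)\times C^{1,\alpha}(\partial U)$.}

\begin{Lemma}\label{lem:robin}
The operator $K:X\to Y$, $Kv:=(Pv,\,Dv+v)$, is an isomorphism.
\end{Lemma}

\begin{proof}
Periodic functions on $\overline\Omega$ are functions on $\overline B\times(\R/2\pi\Z)^m$. This manifold is diffeomorphic to the closure of a smooth bounded domain in $\R^N$: starting from $B$, repeat $m$ times the operation of moving a domain into the interior of a half space and revolving it, in one more dimension, about the bounding hyperplane. Under this diffeomorphism, $P$ and $D$ take the form $L$ and $\beta\cdot\nabla$ above. Hence $Kv=f$ has exactly one periodic $C^{2,\alpha}$-solution for each $f\in Y$, and uniqueness forces it to be invariant. So the bounded operator $K$ is bijective.
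\end{proof}

\begin{Proposition}\label{prop:iso}
The operator
$$
T:\R\times X_0\to Y,\qquad T(\tau,y):=\bigl(Py-2\lambda_*\tau v_*,\;Dy-y\bigr),
$$
is an isomorphism.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:robin}, the map $(\tau,y)\mapsto K(\tau v_*+y)$ is an isomorphism $\R\times X_0\to Y$. It differs from $T$ by a multiple of $\tau$ and by the map $y\mapsto(0,2y|_{\partial\Omega})$, which is compact by the Arzel\`a--Ascoli theorem. By the Fredholm alternative, it is enough to show that $T$ is injective.

Let $T(\tau,y)=0$, and put $Q:=B\times(0,2\pi)^m$ and $\Sigma:=\partial B\times(0,2\pi)^m$. Green's identity, periodicity and \eqref{eq:eta-eq} give, for every $k\in\Z^m$,
\begin{equation}\label{eq:green}
\begin{aligned}
2\lambda_*\tau\int_Qv_*\eta_k&=\int_Q(\eta_kPy-yP\eta_k)\\
&=\int_\Sigma(\eta_kDy-yD\eta_k)=-|\partial B|\,g(\lambda_*|k|)\,\hat y(k),
\end{aligned}
\end{equation}
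where $|\partial B|=2$ if $n=1$. For $k=(1,0,\dots,0)$ the right hand side vanishes, while $\int_Qv_*\eta_k=h(\lambda_*)^{-1}\int_Q\eta_k^2>0$. Hence $\tau=0$.

Now \eqref{eq:green} shows that $\hat y(k)=0$ for $|k|\ne1$, and the same holds for $|k|=1$ because $y\in X_0$. As $\bar y$ is even, all its Fourier coefficients vanish. Thus $Dy=y=0$ on $\partial\Omega$. Consequently $Ky=0$, and $y=0$ by Lemma~\ref{lem:robin}.
\end{proof}

\section{Proof of Theorem~\ref{teo1}}\label{sec:proof}

By Lemma~\ref{lem:smooth} and \eqref{eq:vstar}, the map
$$
(s,\lambda,y)\mapsto G(s,\lambda,v_*+y)\in Y
$$
is smooth near the point $(0,\lambda_*,0)\in\R\times\R\times X_0$ and vanishes at this point. By \eqref{eq:G0} and since $\Delta_tv_*=-v_*$, its derivative there with respect to $(\lambda,y)$ is the isomorphism $T$ of Proposition~\ref{prop:iso}. The implicit function theorem therefore provides $\varepsilon_0>0$ and a smooth curve $s\mapsto(\lambda_s,y_s)\in\R\times X_0$ with $(\lambda_0,y_0)=(\lambda_*,0)$ such that
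$$
(s,\lambda_s,v_*+y_s)\in\cO\qquad\text{and}\qquad G(s,\lambda_s,v_*+y_s)=0\qquad\text{for $|s|<\varepsilon_0$.}
$$
We put $\mu_s:=\bar y_s$. Then $s\mapsto\mu_s\in C^{2,\alpha}(\R^m)$ is smooth with $\mu_0\equiv0$, and (i) holds because $y_s\in X_0$. Since $\bar v_*(t)=\sum_j\cos t_j$, we have $\phi_s=\lambda_s+s(\bar v_*+\bar y_s)$. This function is positive by the definition of $\cO$, and Proposition~\ref{prop:transf} yields (ii). \qed

\begin{Remark}
The number $\lambda_*$ is the bifurcation value found in \cite{FMW}. Indeed, $h=\cosh$ for $n=1$, so that $\lambda_*\tanh\lambda_*=1$. For $n\ge2$, the series defining $h$ is that of $\Gamma(\frac n2)(2/\rho)^{n/2-1}I_{n/2-1}(\rho)$, where $I$ denotes the modified Bessel function. The equation $g(\lambda_*)=0$ then reads $\lambda_*I_{n/2}(\lambda_*)=I_{n/2-1}(\lambda_*)$.
\end{Remark}

\end{document}
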